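\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\la}{\lambda}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\YY}{{\mathcal Y}}
\newcommand{\Z}{{\mathbb Z}}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Remarks}[Proposition]{Remarks}
\newtheorem{Example}[Proposition]{Example}
\renewcommand{\theenumi}{\roman{enumi}}

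\begin{document}

\title[Twists of $X(n)$]{Elliptic normal curves of arbitrary degree\\
and twists of $X(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fisher found a formula for the elliptic curves that are $5$-congruent to a
given elliptic curve, whatever the effect of the congruence on the Weil
pairing. Similar formulae have been found, one level at a time, for various
levels up to $13$. We give a single formula for every level $n \ge 3$ and
every power of the Weil pairing. It presents the twist of $X(n)$, cusps
included, as a scheme-theoretic intersection of quadrics over any field of
characteristic prime to $6n$, and it supplies both the universal elliptic
curve and the congruence. In characteristic zero we also find equations for
all genus one normal curves with a given Heisenberg group. These give
multiplication by units in the $n$-Selmer group and, for odd $n$, equations
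for visible elements of the Tate-Shafarevich group.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Two elliptic curves over a field $K$ are $n$-congruent when there is a Galois
equivariant isomorphism between their $n$-torsion subgroups. Throughout,
$n \ge 3$ is an integer, the characteristic of $K$ does not divide $6n$, and
$\Kbar$ is a separable closure of $K$. The Weil pairing $e_n$ is normalised as
in \cite[III.8]{Sil}.

\begin{Definition}
\label{def:XM}
Let $M$ be a Galois module, isomorphic to $(\Z/n\Z)^2$ as a group, with a
perfect alternating Galois equivariant pairing $e : M \times M \to \mu_n$. The
curve $Y_M$ parametrises pairs $(F,\psi)$, where $F$ is an elliptic curve and
$\psi : M \to F[n]$ is an isomorphism with $e_n(\psi S,\psi T) = e(S,T)$. Its
smooth compactification is $X_M$. If $M = E[n]$ and $e = e_n^r$ then these
curves are written $Y_E^{(r)}(n)$ and $X_E^{(r)}(n)$.
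\end{Definition}

Let $L$ be the space of odd functions $\la : M \to \Kbar$ satisfying
\begin{equation}
\label{lin}
\sum_{S \in M} e(S,T) \la_S = n \la_T \qquad \text{for all } T \in M.
\end{equation}
The Galois equivariant functions give $L$ a $K$-structure. By a {\em triple}
we mean three non-zero elements $P,Q,R \in M$, not necessarily distinct, with
$P+Q+R=0$. We consider the equations
\begin{equation}
\label{quad}
(\la_P + \la_Q + \la_R)^2 = x_P + x_Q + x_R \qquad \text{for all triples,}
\end{equation}
where $x$ is an even function on $M \setminus \{0\}$. The linear combinations
of these equations in which $x$ cancels are quadrics in $\la$.

\begin{Theorem}
\label{thm:main}
The space $L$ has dimension $N = \lfloor (n^2-1)/4 \rfloor$.
\begin{enumerate}
\item The subscheme of $\PP(L) = \PP^{N-1}$ defined by these quadrics is
isomorphic over $K$ to $X_M$.
\item There are forms $a$ and $b$ on $L$, defined over $K$ and of degrees $4$
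and $6$, such that the cusps are the zeros of $4a^3+27b^2$ on $X_M$, and the
family of elliptic curves parametrised by $Y_M$ is
\[ W_\la : \quad y^2 = x^3 + a(\la) x + b(\la). \]
The isomorphism $M \to W_\la[n]$ is $P \mapsto (x_P,y_P)$, where $x$ is the
unique solution of~\eqref{quad} and
\[ 2 y_P = (2\la_P - \la_{P+Q} - \la_{P-Q})(x_P - x_Q)
\quad \text{for any } Q \ne 0, \pm P. \]
\item If $K$ has characteristic $0$ then on $X_M$ we have
\[ x_P = \frac{1}{n^2-4} \sum_{Q \ne 0,-P} (\la_P + \la_Q - \la_{P+Q})^2, \]
\[ a = \frac{-15 \sum_{P \ne 0} x_P^2}{(n^2-1)(n^2+6)}, \qquad
   b = \frac{-35 \sum_{P \ne 0} x_P^3}{(n^2-1)(n^4+n^2+15)}. \]
\end{enumerate}
\end{Theorem}

The family parametrised by $Y_E^{(1)}(5)$ was found by Rubin and Silverberg
\cite{RS}, and that parametrised by $Y_E^{(2)}(5)$ by Fisher
\cite[Theorem 5.8]{quintic}. Formulae at other levels include those for $n=3,4$
in \cite{hess}, for $n=7$ in \cite{HK}, \cite{PSS}, for $n=8$ in \cite{Chen},
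for $n=9,11$ in \cite{congr} and for $n=13$ in \cite{F13}. A fuller list is
given in \cite[Table 1]{Fr}. For $n=17$ there are birational models for the
surfaces parametrising pairs of congruent curves \cite{F17}. Each of these
results rests on a calculation special to its level.
Theorem~\ref{thm:main} covers all $n$ and $r$ at once, with no condition on
$j(E)$.

Over $\C$ the $\la_P$ are the Eisenstein series of weight one, and~\eqref{quad}
is the addition formula of Frobenius and Stickelberger. Borisov, Gunnells and
Popescu \cite{BGP} proved that the same relations, indexed by a cyclic group of
prime order $p \ge 5$, cut out $X_1(p)$ over $\C$. Pa\c{s}ol
\cite[Theorem 7.3]{Pasol} gives quadrics cutting out $X(p)$ in the weight one
embedding, again for prime level and over $\C$. Khuri-Makdisi \cite{KM} studied
the $\la_P$ for all $n$ through the slopes of lines joining torsion points. The
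symmetry~\eqref{lin}, and the fact that $x_P$, $y_P$, $a$ and $b$ are
polynomials in these modular forms, may be found there. What we prove is the
converse, that for every $n$ the equations have no further solutions, even
infinitesimally. Since they refer only to $M$ and its pairing, they then
describe every twist. Our reconstruction of a cubic curve from the equations is
close in spirit to the work of Lekili and Polishchuk \cite{LP} on pointed
curves of genus one.

We prove Theorem~\ref{thm:main} in
Sections~\ref{sec:slope},~\ref{sec:cusps} and~\ref{sec:congr}. The rest of the
paper is in characteristic $0$. In Section~\ref{sec:heis} we find equations,
linear in $\la$, for the genus one normal curves with a given Heisenberg group.
This extends \cite[Theorem 5.4]{quintic} to all degrees. In
Section~\ref{sec:selmer} we extend the results of \cite[Section 6]{quintic} on
doubling and visibility. In Section~\ref{sec:explicit} we write
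Theorem~\ref{thm:main} in terms of the coefficients of a Weierstrass equation
for $E$, so that no torsion points have to be computed. We also give a model in
$\PP^{(n-3)/2}$ when $n \ge 5$ is prime.

\section{Slope functions}
\label{sec:slope}

In this section and the next, $M$ is the abstract group $(\Z/n\Z)^2$. Let
$\OO$ be a commutative ring in which $6n$ is invertible.

\begin{Definition}
A {\em slope function} over $\OO$ is an odd function $\la : M \to \OO$ for
which~\eqref{quad} has an even solution $x : M \setminus \{0\} \to \OO$.
\end{Definition}

For a triple $P,Q,R$ we put $s = s(P,Q) = \la_P + \la_Q + \la_R$. An odd
function is determined by these numbers, since
\begin{equation}
\label{recover}
n^2 \la_P = \sum_{Q \ne 0,-P} s(P,Q).
\end{equation}

\begin{Lemma}
\label{lem:cubic}
Let $\la$ be a slope function. Then $x$ is unique, and there are a unique odd
function $y$ and unique $a,b \in \OO$ such that for every triple
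\begin{align}
\label{chord} y_P - y_Q &= s (x_P - x_Q), \\
\label{tangent} s (y_P + y_Q) &= x_P^2 + x_P x_Q + x_Q^2 + a, \\
\label{weier} y_P^2 &= x_P^3 + a x_P + b.
\end{align}
Moreover $x_P$, $y_P$, $a$, $b$ are given by forms in $\la$ of degrees
$2,3,4,6$ with coefficients in $\Z[1/6]$.
\end{Lemma}

\begin{proof}
Let $i,j,k$ denote distinct non-zero elements of $M$, and put
$m_{ij} = s(i,-j) = -m_{ji}$. Then $m_{ij}^2 = x_i + x_j + x_{i-j}$ and
$m_{ij} + m_{jk} + m_{ki} = -s(i-j,j-k)$. Squaring the second equation and
using the first gives
\begin{equation}
\label{three}
q_{ijk} := m_{ij} m_{jk} + m_{jk} m_{ki} + m_{ki} m_{ij} = -(x_i + x_j + x_k).
\end{equation}
Take four distinct non-zero elements and label them $1,2,3,4$. The four
equations~\eqref{three} can be solved for $x_1, \ldots, x_4$. This proves the
statements about $x$, and shows that $x_1 - x_2 = q_{234} - q_{134}$ and so on.
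Put $w_{ij} = m_{ij}(x_i - x_j) = w_{ji}$. Then
\begin{align*}
w_{12} + w_{34} - w_{13} - w_{24}
 &= (m_{12} - m_{13}) q_{234} - (m_{12} + m_{24}) q_{134} \\
 &\quad + (m_{13} + m_{34}) q_{124} + (m_{24} - m_{34}) q_{123}.
\end{align*}
On expanding in the six $m_{ij}$, the terms on the right cancel in pairs. Hence
$y_i = (w_{ij} + w_{ik} - w_{jk})/2$ does not depend on $j$ and $k$, and is the
unique solution of $y_i + y_j = w_{ij}$. It is odd since $w_{-i,-j} = -w_{ij}$.
Taking $i = P$ and $j=-Q$ gives~\eqref{chord}.

Next put $a_{ij} = m_{ij}(y_i - y_j) - x_i^2 - x_i x_j - x_j^2 = a_{ji}$. Using
$y_i - y_j = w_{ik} - w_{jk}$ and $y_i - y_k = w_{ij} - w_{jk}$ we find
\[ a_{ij} - a_{ik} = -(x_j - x_k)(q_{ijk} + x_i + x_j + x_k) = 0. \]
So the $a_{ij}$ have a common value $a$, and this gives~\eqref{tangent}.
Multiplying~\eqref{tangent} by $x_P - x_Q$ shows that $y_P^2 - x_P^3 - a x_P$
is independent of $P$.
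\end{proof}

We write $W = W_\la$ for the cubic $y^2 = x^3 + ax + b$, with smooth locus
$W_{\rm ns}$, and put $\Delta = 4a^3 + 27b^2$. Let $p_P = (x_P,y_P)$, and let
$p_0$ be the point at infinity.

\begin{Lemma}
\label{lem:hom}
Suppose $\OO$ is local, and let $M_0 = \{ P : p_P \in W_{\rm ns}(\OO) \}$.
\begin{enumerate}
\item If $P,Q,R$ is a triple with $P \in M_0$ then $s(P,Q)$ is determined by
$W$, $p_P$ and $p_Q$, through~\eqref{chord} or~\eqref{tangent}.
\item $M_0$ is a subgroup of $M$, and $P \mapsto p_P$ is a homomorphism
$M_0 \to W_{\rm ns}(\OO)$ which is injective over the residue field.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose $x_P - x_Q$ and $y_P + y_Q$ both vanish in the residue field.
By~\eqref{chord} and~\eqref{tangent} so do $y_P$ and $3x_P^2 + a$, and
therefore $P \notin M_0$. This proves (i). If $P,Q \in M_0$ then $s$ is thus
the slope appearing in the addition law. The equations
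$x_R = s^2 - x_P - x_Q$ and $y_R = y_P + s(x_R - x_P)$ now say that
$p_R = -(p_P + p_Q)$. We also have $p_{-P} = -p_P$. The kernel is trivial
because $p_P$ is an affine point for $P \ne 0$.
\end{proof}

The converse is classical, see \cite{KM}. We include a proof to fix signs and
notation. Let $\sigma$, $\zeta$, $\wp$ be the Weierstrass functions of a
lattice $\Lambda \subset \C$, and let $\eta : \C \to \C$ be the real linear
extension of the quasi-period map. For $\omega \in \Lambda$ we have
\begin{equation}
\label{quasi}
\sigma(z + \omega) = \pm \exp\big(\eta(\omega)(z + \omega/2)\big) \sigma(z),
\end{equation}
with the plus sign precisely when $\omega \in 2\Lambda$. The function
$\zeta^* = \zeta - \eta$ is odd and $\Lambda$-periodic. We use the same letter
for a torsion point of $\C/\Lambda$ and for a lift of it to $\C$.

\begin{Lemma}
\label{lem:conv}
Let $W : y^2 = x^3 + ax + b$ be an elliptic curve over $\OO$, and
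$\psi : M \to W[n]$ an isomorphism. There is a unique slope function $\la$
with $W_\la = W$ and $p_P = \psi(P)$. It satisfies
\begin{equation}
\label{fourier}
\sum_{S \in M} e_n(\psi S,\psi T) \la_S = n \la_T.
\end{equation}
\end{Lemma}

\begin{proof}
We are forced to take $s(P,Q)$ to be the slope in the addition law, and to
define $\la$ by~\eqref{recover}. What remains is a list of identities between
functions on the scheme of all $(a,b,\psi)$. This scheme is finite \'etale over
$\Z[1/6n][a,b,\Delta^{-1}]$, and so is reduced and flat over $\Z$. We may
therefore assume that $\OO = \C$ and $W = \C/\Lambda$, with
$(x,y) = (\wp,-\wp'/2)$. We identify $M$ with $W[n]$.

By the addition formula for $\zeta$, the line through a triple has slope
$\zeta^*(P) + \zeta^*(Q) + \zeta^*(R)$. So $\la_P = \zeta^*(P)$ for $P \ne 0$,
and this is a slope function with the required $x$, $y$, $a$ and $b$. The case
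$T=0$ of~\eqref{fourier} holds since $\la$ is odd. For $T \ne 0$ put
\begin{equation}
\label{phi}
\varphi_T(z) = \frac{\sigma(T-z)}{\sigma(T)\sigma(z)} \exp(\eta(T) z)
= \frac{1}{z} - \la_T + O(z).
\end{equation}
By~\eqref{quasi} and Legendre's relation, $\varphi_T(nz)$ is an elliptic
function with divisor $[n]^*((T) - (0))$. Translation by $S$ multiplies it by
\begin{equation}
\label{weil}
e_n(S,T) = \exp\big(n \eta(T) S - n \eta(S) T\big).
\end{equation}
We claim that
\begin{equation}
\label{partial}
n \varphi_T(nz) = \sum_{S} e_n(S,T) \zeta^*(z-S).
\end{equation}
The right hand side is meromorphic since $\sum_S e_n(S,T) = 0$. Both sides have
simple poles with the same residues, so they differ by a constant. Both
transform under $W[n]$ by the same non-trivial character, so the constant is
zero. Comparing constant terms at $z=0$ gives~\eqref{fourier}.
\end{proof}

\section{The cusps}
\label{sec:cusps}

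In this section $k$ is an algebraically closed field of characteristic prime
to $6n$. Let $\XX$ be the subscheme of the projective space of all odd
functions on $M$ defined by the quadrics obtained from~\eqref{quad}. Its affine
cone represents the slope functions over $k$-algebras. Let $\YY \subset \XX$ be
the open subscheme where $\Delta \ne 0$.

By Lemmas~\ref{lem:cubic},~\ref{lem:hom} and~\ref{lem:conv} the cone over $\YY$
is the scheme of all $(a,b,\psi)$. Scaling $\la$ by $t$ multiplies $x,y,a,b$ by
$t^2,t^3,t^4,t^6$, and these are precisely the isomorphisms between short
Weierstrass equations. So $\YY$ is the moduli space of pairs $(F,\psi)$, with
no condition on the Weil pairing. It is a smooth affine curve. We now study its
complement.

We represent elements of $\Z/n\Z$ by the integers $0,1,\ldots,n-1$.

\begin{Lemma}
\label{lem:cusp}
Let $\la \ne 0$ be a slope function over $k$ with $\Delta = 0$. After scaling
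$\la$, the cubic $W$ is $y^2 = \xi^2(\xi+1)$ where $\xi = x - 1/3$, and the
following hold.
\begin{enumerate}
\item The map $\chi(Q) = (y_Q + \xi_Q)/(y_Q - \xi_Q)$ is an isomorphism
$M_0 \to \mu_n$.
\item There is a surjection $\pi : M \to \Z/n\Z$ with kernel $M_0$ such that,
for triples disjoint from $M_0$, we have $s(P,Q) = 1$ if $\pi(P) + \pi(Q) < n$,
and $s(P,Q) = -1$ otherwise.
\end{enumerate}
Moreover $\la$ is determined by the pair $(\pi,\chi)$.
\end{Lemma}

\begin{proof}
If $a=b=0$ then $M_0$ embeds in the additive group of $k$, and so is trivial.
Then every $x_P$ is zero, every $s(P,Q)$ is zero, and $\la = 0$
by~\eqref{recover}. So $W$ has a node, and scaling puts it in the stated form.
The function $(y+\xi)/(y-\xi)$ identifies $W_{\rm ns}$ with the multiplicative
group. Hence $\chi$ is an injective homomorphism, $M_0$ is cyclic, and
$G = M/M_0$ has order at least $n$.

Let $0 \ne Q \in M_0$ and $P \notin M_0$. Since $p_P$ is the node,
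\eqref{chord} gives $s(P,Q) = y_Q/\xi_Q$. So $\la_{P+Q} - \la_P$ does not
depend on $P \notin M_0$. As $nQ = 0$, this difference is zero. Thus $\la$
induces a function on $G \setminus \{0\}$. For distinct $g,h,l \in G$ put
\[ \epsilon(g,h,l) = \la_{h-g} + \la_{l-h} + \la_{g-l}. \]
This is alternating and translation invariant, and by~\eqref{quad} it takes the
values $\pm 1$. If $g,h,l$ are non-zero then
\[ \epsilon(g,h,l) = \epsilon(0,g,h) + \epsilon(0,h,l) + \epsilon(0,l,g). \]
Write $g<h$ if $\epsilon(0,g,h) = 1$. Since $3 \ne \pm 1$ in $k$, this relation
has no cycle of length three, and so is a total order on $G \setminus \{0\}$.
If we make $0$ the least element then $\epsilon(g,h,l) = 1$ whenever $g<h<l$.
In other words $\epsilon$ is a cyclic order on $G$. Its successor map commutes
with all translations, and so is translation by some $g_1$, which must generate
$G$.

Now $M_0$ and $G$ are both cyclic of order dividing $n$, and the product of
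their orders is $n^2$. So both have order $n$. We define $\pi$ by
$g_1 \mapsto 1$. Then (ii) holds because $s(P,Q) = \epsilon(0,P,P+Q)$.

Finally $(\pi,\chi)$ determines all the points $p_P$. It determines all the
slopes by (ii) and Lemma~\ref{lem:hom}(i), and hence $\la$ by~\eqref{recover}.
\end{proof}

\begin{Lemma}
\label{lem:tan}
At each point of $\XX \setminus \YY$ the tangent space to $\XX$ has dimension
at most $1$.
\end{Lemma}

\begin{proof}
Let $\la$ be a slope function over $k[\varepsilon]/(\varepsilon^2)$ lifting the
one in Lemma~\ref{lem:cusp}. We call an element of this ring constant if it
belongs to $k$. There is a unique way to scale $\la$ by an element of
$1 + \varepsilon k$ so that $a$ is constant. The lifts scaled in this way form
the tangent space.

For $P \notin M_0$ we have $\xi_P, y_P \in \varepsilon k$, and
so~\eqref{weier} shows that $b$ is constant. For $Q \in M_0$ the point $p_Q$ is
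an $n$-torsion point of the multiplicative group, and so is constant. For
$P \notin M_0$ put $u_P = y_P - \xi_P \in \varepsilon k$. By~\eqref{chord} and
Lemma~\ref{lem:cusp}(ii),
\begin{equation}
\label{u1}
u_P = u_{P'} \qquad \text{if } P,P' \notin M_0 \text{ and } \pi(P) + \pi(P') < n.
\end{equation}
We claim that also
\begin{equation}
\label{u2}
u_{P+Q} = \chi(Q) u_P \qquad \text{if } P \notin M_0 \text{ and } 0 \ne Q \in M_0.
\end{equation}
Let $R = -P-Q$ and $m = y_Q/\xi_Q$, so that $m^2 - 1 = \xi_Q \ne 0$. The points
$p_P,p_Q,p_R$ lie on a line $y = s \xi + t$, where $s - m \in \varepsilon k$
and $t = (m-s)\xi_Q$. By~\eqref{quad},
\[ \xi_P + \xi_R = s^2 - m^2 = 2m(s-m) = -2mt/(m^2-1). \]
Since $u_P = (m-1)\xi_P + t$ and $u_{P+Q} = -(m+1)\xi_R - t$, it follows that
$(m+1) u_P = (m-1) u_{P+Q}$. This is~\eqref{u2}.

As $n \ge 3$, equation~\eqref{u1} shows that $u$ takes a single value on the
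coset $\pi = 1$. By~\eqref{u2} this value is zero. So $u_P = 0$ whenever
$1 \le \pi(P) \le n-2$. By~\eqref{u2} again, $u$ is determined by its value at
one element $P_0$ with $\pi(P_0) = n-1$.

It remains to show that the linear form $u_{P_0}$ is injective on the tangent
space. If it vanishes then $u_P = u_{-P} = 0$ for all $P \notin M_0$, and so
all the points $p_P$ are constant. The slope of a triple meeting $M_0$ is then
constant by Lemma~\ref{lem:hom}(i). The other slopes are constant since they
satisfy $s^2=1$. By~\eqref{recover}, $\la$ is constant.
\end{proof}

\begin{Theorem}
\label{thm:smooth}
$\XX$ is a smooth projective curve in which $\YY$ is dense.
\end{Theorem}

\begin{proof}
The group $\Aut(M)$ acts on $\XX$ and $\YY$. It permutes the pairs $(\pi,\chi)$
transitively, and so by Lemma~\ref{lem:cusp} acts transitively on
$\XX \setminus \YY$. Since $\YY$ is an affine curve, its closure contains a
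point of $\XX \setminus \YY$, and therefore contains them all. The local ring
at such a point has dimension $1$, and so is regular by Lemma~\ref{lem:tan}.
\end{proof}

\section{Families of $n$-congruent elliptic curves}
\label{sec:congr}

We return to the Galois module $M$ and its pairing $e$. On functions on $M$ we
define
\[ (\FF f)(T) = \frac{1}{n} \sum_{S \in M} e(S,T) f(S), \qquad
   (J f)(T) = f(-T). \]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After choosing a basis of $M$, the operators $\FF$ and $J$ are defined over
$\Z[1/2n,\mu_n]$, where they are commuting involutions. Both $\FF$ and $\FF J$
have trace $n$. So the projector $(1+\FF)(1-J)/4$ onto $L$ has rank
$(n^2 - \# M[2])/4 = N$.

(i) We first work over an algebraic closure. By Theorem~\ref{thm:smooth}, $\XX$
is the disjoint union of smooth curves $X_u$ for $u \in (\Z/n\Z)^\times$, where
$X_u$ is the closure of the part of $\YY$ on which
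$e_n(\psi S,\psi T) = e(S,T)^u$. In particular $X_1 = X_M$. By~\eqref{fourier}
the equations $(\FF \la)(uT) = \la_T$ hold on $X_u$. So $X_1$ is a subscheme of
$\PP(L)$.

Suppose a point $\la$ of $X_u$ belongs to $\PP(L)$. Then $\la_{uT} = \la_T$ for
all $T$. The uniqueness in Lemma~\ref{lem:cubic} gives $p_{uT} = p_T$. Whether
or not $\la$ is a cusp, $M_0$ contains an element of order $n$, and so $u=1$ by
Lemma~\ref{lem:hom}(ii). Therefore $\XX \cap \PP(L) = X_1$ as schemes.

The equations~\eqref{lin} and~\eqref{quad} are permuted by the Galois group.
The map $(F,\psi) \mapsto \la$ of Lemma~\ref{lem:conv} is defined over $\Kbar$
and is Galois equivariant. So the isomorphism is defined over $K$.

(ii) By the uniqueness in Lemma~\ref{lem:cubic}, the classes of $a$ and $b$
modulo the quadrics are Galois invariant. So they are represented by forms over
$K$. We identified the family in Section~\ref{sec:cusps}. The formula for $y_P$
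is the sum of the equations~\eqref{chord} for $(P,Q)$ and $(P,-Q)$.

(iii) It suffices to check these formulae at the complex points of $\YY$. We
have $\wp(z) = z^{-2} - a z^2/5 - b z^4/7 + \cdots$ and
\[ \wp'' = 6 \wp^2 + 2a, \qquad \wp'''' = 120 \wp^3 + 72 a \wp + 48 b. \]
Comparing the coefficients of $1$, $z^2$ and $z^4$ in the distribution relation
$\sum_T \wp(z+T) = n^2 \wp(nz)$ gives $\sum x_P = 0$ and
\begin{align*}
3 \textstyle\sum x_P^2 + (n^2-1) a &= -(n^4-1)a/5, \\
5 \textstyle\sum x_P^3 + 2(n^2-1) b &= -(n^6-1)b/7.
\end{align*}
These are the formulae for $a$ and $b$. The formula for $x_P$ follows on
summing~\eqref{quad} over $Q$ and using $\sum x_Q = 0$.
\end{proof}

\begin{Remarks}
(i) The forms $a^3$ and $\Delta$ have no common zero on $X_M$, and their ratio
is a multiple of the $j$-map. So $X_M \subset \PP^{N-1}$ has degree
$\# \SL_2(\Z/n\Z)/24$. For $n=3,4,5$ it is a line, a conic and a curve of
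degree $5$ in $\PP^5$. On parametrising the last of these, $a$ and $b$ become
binary forms of degrees $20$ and $30$, as in \cite[Theorem 5.8]{quintic}. \\
(ii) We do not claim that the quadrics generate the homogeneous ideal of $X_M$.
Nor do we treat characteristics $2$ and $3$, where the universal curve has no
short Weierstrass equation.
\end{Remarks}

\section{Curves with a given Heisenberg group}
\label{sec:heis}

For the rest of the paper $K$ has characteristic $0$. Let $V = \Kbar^n$.
Following \cite[Section 5]{quintic}, a {\em Heisenberg group}
$H \subset \SL(V)$ is the inverse image of a Galois stable subgroup
$M \cong (\Z/n\Z)^2$ of $\PGL(V)$ whose commutator pairing is perfect. We
choose lifts $h_T \in \GL(V)$ of the $T \in M$, and define $e$ by
$h_S h_T = e(S,T) h_T h_S$. A genus one normal curve $C \subset \PP(V)$
{\em has Heisenberg group $H$} if $M$ acts on $C$ as the group of translations
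by the $n$-torsion of its Jacobian. An {\em $\Omega$-matrix} for $C$ is an
alternating matrix of quadratic forms such that $v_j^2 d(v_i/v_j)/\Omega_{ij}$
is the same invariant differential for all $i \ne j$, see
\cite[Section 7]{quintic}.

For $\la \in L$ we put
\[ R_\la = \sum_{T \in M} \la_T \, h_T \otimes h_T^{-1}, \qquad
   \Omega_\la(v) = R_\la (v \otimes v). \]
These do not depend on the choice of lifts. Since $\la$ is odd, $\Omega_\la$ is
an alternating matrix of quadratic forms. Its entries are
$\Omega_{ij} = \sum_T \la_T (h_T v)_i (h_T^{-1} v)_j$.

\begin{Theorem}
\label{thm:heis}
There is a Galois equivariant bijection $\la \mapsto C_\la$ from $Y_M(\Kbar)$
to the set of genus one normal curves with Heisenberg group $H$. The Jacobian
of $C_\la$ is $W_\la$, and $h_T$ acts on $C_\la$ as translation by $p_T$.
Moreover
\begin{enumerate}
\item $\Omega_\la$ is an $\Omega$-matrix for $C_\la$.
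\item If $n \ne 4$ then $C_\la$ is the subscheme of $\PP(V)$ defined by
$v \wedge \Omega_\la(v) = 0$, that is, by the cubics
$v_i \Omega_{jk} + v_j \Omega_{ki} + v_k \Omega_{ij}$. If $n=4$ then these
cubics define the disjoint union of $C_\la$ and a finite scheme.
\end{enumerate}
\end{Theorem}

We start with a calculation over $\C$. Let $C$ be the image of $\C/\Lambda$
under $\theta(z) = \sigma(z)^n (f_1(z), \ldots, f_n(z))$, where the $f_i$ are a
basis for the Riemann-Roch space of $n.0$. Every genus one normal curve has
this form. By~\eqref{quasi}, translation by an $n$-torsion point $T$ is given
by a matrix $h_T$ with
\[ h_T \theta(z) = \exp\big(-n \eta(T)(z + T/2)\big) \theta(z+T). \]
Then $h_{-T} = h_T^{-1}$, and $h_S h_T = e_n(S,T) h_T h_S$ by~\eqref{weil}. Let
$\la_T = \zeta^*(T)$ for $T \ne 0$, and write
$v \wedge v' = v \otimes v' - v' \otimes v$.

\begin{Lemma}
\label{lem:R}
We have
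\begin{equation}
\label{Rform}
\begin{aligned}
R_\la(\theta(z) \otimes \theta(w))
 &= n \zeta(z-w) \, \theta(z) \wedge \theta(w) \\
 &\quad - \theta'(z) \wedge \theta(w) - \theta'(w) \wedge \theta(z).
\end{aligned}
\end{equation}
In particular $\Omega_\la(\theta(z)) = (n-2) \, \theta'(z) \wedge \theta(z)$.
\end{Lemma}

\begin{proof}
We may suppose that $d = z-w$ is not an $n$-torsion point. Put
$\Phi(u) = \theta(z+u) \otimes \theta(w-u)$ and
\[ \kappa(u) = \frac{\sigma((n-1)u - d)}{\sigma(nu) \sigma(u+d)}, \quad
   c(u) = \zeta((n-1)u - d) + \zeta(u+d) - n \zeta(u). \]
By~\eqref{quasi}, both $\kappa \Phi$ and $c$ are elliptic functions of $u$. The
poles of the first term of $c$ are cancelled by zeros of $\kappa$. So
$c \kappa \Phi$ has poles only at the $n$-torsion points and at $-d$.

At an $n$-torsion point $T \ne 0$ we have $c(T) = -n \la_T$, and $\kappa$ has
residue $-\frac1n \exp(-n\eta(T)(T+d))$. So $c \kappa \Phi$ has residue
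$\la_T \, h_T \theta(z) \otimes h_T^{-1} \theta(w)$. At the two remaining poles
we have, up to terms $O(t)$,
\begin{align*}
\kappa(t) &= -1/(nt) + \zeta(d), & c(t) &= -n/t, \\
\kappa(t-d) &= 1/t + \zeta(nd), & c(t-d) &= 1/t - \zeta(nd) + n \zeta(d).
\end{align*}
The residues of $c \kappa \Phi$ are therefore $\Phi'(0) - n \zeta(d) \Phi(0)$
and $\Phi'(-d) + n \zeta(d) \Phi(-d)$. The sum of all the residues is zero, and
this is~\eqref{Rform}. The last statement follows on letting $w$ tend to $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heis}]
A curve $C$ with Heisenberg group $H$ determines its Jacobian $F$ and an
isomorphism $\psi : M \to F[n]$. We have just seen that $\psi$ matches $e$ with
$e_n$, so we obtain a point of $Y_M$. This construction is Galois equivariant.

Any two $n$-dimensional projective representations of $M$ with commutator
pairing $e$ are conjugate. So every $(F,\psi)$ arises, by embedding $F$ via
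$|n.0_F|$ and changing co-ordinates. Suppose $C$ and $C'$ give the same pair.
There is an isomorphism of $F$-torsors $C \to C'$ over $\Kbar$ matching the
hyperplane classes. It extends to an element of $\PGL(V)$ centralising $M$.
Since $M$ is its own centraliser, $C = C'$. This proves the bijection. For (i)
and (ii) we may work over $\C$, with $C = C_\la$ as in Lemma~\ref{lem:R}. That
lemma proves (i), and shows that the cubics vanish on $C$.

For linear forms $f,g$ on $V$ let $\Omega(f,g)$ be the quadric
$(f \otimes g) \circ \Omega_\la$. We abbreviate $f(\theta(z))$ to $f(z)$. Fix a
point $\theta(z)$, and take linear forms $f,g,\ell$ with
\[ f(z) = g(z) = g'(z) = 0, \qquad f'(z) = \ell(z) = 1. \]
By Lemma~\ref{lem:R}, at $\theta(z)$ the quadrics $\Omega(f,g)$,
$\Omega(g,\ell)$, $\Omega(\ell,f)$ take the values $0$, $0$, $2-n$, and the
first has differential $-2g$. So the cubic
$\ell \, \Omega(f,g) + f \, \Omega(g,\ell) + g \, \Omega(\ell,f)$ has
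differential $-ng$. Here $g$ is any linear form vanishing on the tangent line.
Hence the scheme defined by the cubics agrees with $C$ in a neighbourhood of
$C$. If $n=3$ there is only one cubic, and we are done.

Now let $n \ge 4$, and suppose $v \wedge \Omega_\la(v) = 0$ at a point $v$ not
on $C$. Let $D$ be an effective divisor of least degree $m$ whose span contains
$v$. The $m$th secant variety of $C$ has dimension $\min(2m-1,n-1)$, and so
$2 \le m \le (n+1)/2$. Choose one lift to $\C$ of each point in the support of
$D$. Let $\delta$ be the monic polynomial with these zeros, with multiplicities
as in $D$, and let $\Res$ denote the sum of the residues at these zeros. Then
$v = \Res(\rho \theta/\delta)$ for some $\rho \in \OO_D = \C[z]/(\delta)$, and
$\rho$ is a unit since $m$ is minimal.

Let $f$ be a linear form vanishing on $D$, say $f(z) = \delta(z) f_1(z)$, and
let $g$ be a linear form vanishing at $v$. To evaluate $\Omega(f,g)$ at $v$ we
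apply $f \otimes g$ to~\eqref{Rform}, and then apply
$k \mapsto \Res(\rho k/\delta)$ in each variable. This kills holomorphic
multiples of $\delta(z)$ and $\delta(w)$. It also kills $f'(z) g(w)$ and
$f'(w) g(z)$, since $g(v) = 0$. Only the pole of $\zeta(z-w)$ contributes, and
what is left is
\[ n \, \frac{\delta(z) - \delta(w)}{z-w} \, f_1(z) g(w). \]
By Hermite's interpolation formula, the residue in $w$ is congruent to
$n f_1(z) \rho(z) g(z)$ modulo $\delta(z)$. Therefore
\[ \Omega(f,g)(v) = n \Res(\rho^2 f_1 g/\delta). \]
This is zero, because $f(v) = g(v) = 0$ and $v \wedge \Omega_\la(v) = 0$. The
linear forms surject onto $\OO_D$, the only condition on $g$ is
$\Res(\rho g/\delta) = 0$, and the residue pairing on $\OO_D$ is perfect. So
$\rho f_1$ is a constant in $\OO_D$. The map $f \mapsto f_1 \in \OO_D$ thus has
rank at most $1$, that is,
\[ n - m - h^0(\OO_C(1)(-2D)) \le 1. \]
If $2m<n$ this says $m \le 1$, and if $2m = n+1$ it says $n \le 3$. Both are
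excluded. If $2m=n$ it forces $n=4$ and $\OO_C(2D) \cong \OO_C(1)$.

In this last case $v$ lies on one of the four singular quadrics containing $C$.
Every curve on such a quadric meets $C$, since $C$ is cut out on it by a second
quadric. The extra zeros form a closed set disjoint from $C$, and so are finite
in number.
\end{proof}

\begin{Remark}
The tensor $R_\la$ is essentially the constant term of Belavin's elliptic
$r$-matrix. The right hand side of~\eqref{Rform} is a known expression for the
Poisson bracket of Feigin and Odesskii, and the description of the zero locus
is familiar from that theory. Polishchuk \cite{Pol} identified this bracket
with the canonical $\Omega$-matrix conjectured in \cite{quintic} and
constructed in \cite{jac}. The point of Theorem~\ref{thm:heis} is that these
matrices depend linearly on the co-ordinates in Theorem~\ref{thm:main}.
\end{Remark}

\section{Multiplication in the $n$-Selmer group and visibility}
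\label{sec:selmer}

Let $C \subset \PP^{n-1}$ be a genus one normal curve over $K$ which is a
torsor under $E$. It is a twist of the curve $C^0 \subset \PP^{n-1}$ obtained
by embedding $E$ via $|n.0_E|$, and so has a class $\xi \in H^1(K,E[n])$, see
\cite{CFOSS}. Over a number field every element of the $n$-Selmer group arises
in this way. Let $\Theta \subset \GL_n(\Kbar)$ be the group of matrices acting
on $C$ as translation by a point of $E[n]$. A representation of $\Theta$ has
{\em weight $r$} if each scalar $t$ acts as $t^r$. We fix a positive integer
$r$ coprime to $n$.

\begin{Lemma}
\label{lem:Vr}
Up to isomorphism there is a unique $n$-dimensional representation $V_r$ of
$\Theta$ of weight $r$ defined over $K$. It is absolutely irreducible, and may
be computed by linear algebra.
\end{Lemma}

\begin{proof}
The representations of weight $r$ over $\Kbar$ are the modules for a twisted
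group algebra of $E[n]$ with commutator pairing $e_n^r$. This pairing is
perfect, so the algebra is a matrix algebra. Its Galois invariants form a
central simple $K$-algebra $\mathcal A$ of dimension $n^2$. The dual of
$H^0(C,\OO_C(r))$ is an $\mathcal A$-module of dimension $rn$. So the simple
$\mathcal A$-module has dimension dividing $\gcd(n^2,rn) = n$, and hence equal
to $n$.

To find it we apply Euclid's algorithm to these two modules, of dimensions
$n^2$ and $rn$. A general homomorphism from the smaller to the larger is
injective, and we replace the larger by the cokernel.
\end{proof}

The image of $\Theta$ in $\PGL(V_r)$ defines a Heisenberg group $H_r$, with
$M = E[n]$ and $e = e_n^r$. For $n=5$ these are the groups $H_1, \ldots, H_4$
of \cite[Section 5]{quintic}. Let $\la$ be a $K$-point of $Y_E^{(r)}(n)$,
corresponding to $\psi : E[n] \to F[n]$. Theorem~\ref{thm:heis} gives equations
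over $K$ for a torsor $C_\la \subset \PP(V_r)$ under $F$.

\begin{Theorem}
\label{thm:selmer}
The class of $C_\la$ in $H^1(K,F[n])$ is $\psi_*(\xi) + \nu$, where $\nu$ does
not depend on $C$ and $2\nu = 0$. Moreover $\nu = 0$ if either
\begin{enumerate}
\item $n$ is odd, or
\item $r = m^2$, $F=E$ and $\psi$ is multiplication by $m$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We use a superscript $0$ for the objects attached to $C^0$, and let $\nu$ be
the class of $C^0_\la$. Write $\varrho$ and $\varrho^0$ for the representations
on $V_r$ and $V_r^0$. Choose $g \in \GL_n(\Kbar)$ inducing an isomorphism of
torsors $C \to C^0$. For $\tau$ in the Galois group,
$\tau(g) g^{-1} \in \Theta^0$ lies above $\xi_\tau$, where $(\xi_\tau)$ is a
cocycle representing $\xi$. By Lemma~\ref{lem:Vr} over $\Kbar$ there is an
isomorphism $g_r : V_r \to V_r^0$, unique up to scalars, with
\[ g_r \varrho(h) g_r^{-1} = \varrho^0(g h g^{-1})
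\qquad \text{for all } h \in \Theta. \]
By Theorem~\ref{thm:heis} it carries $C_\la$ to $C^0_\la$. It respects the
actions of $F$, since an automorphism of $F$ is determined by its effect on
$F[n]$. By Schur's lemma $\tau(g_r) g_r^{-1}$ is a scalar multiple of
$\varrho^0(\tau(g) g^{-1})$, which acts on $C^0_\la$ as translation by
$\psi(\xi_\tau)$. So $C_\la$ has class $\psi_*(\xi) + \nu$.

The map $[-1]$ on $C^0$ is given by a matrix over $K$ normalising $\Theta^0$.
In the same way this determines an element of $\PGL(V_r^0)$, defined over $K$,
which conjugates $T$ to $-T$ for all $T \in E[n]$. Since $(F,\psi)$ and
$(F,-\psi)$ are isomorphic, it preserves $C^0_\la$, and it induces $[-1]$ on
$F$. So $\nu = -\nu$. This proves (i) as well.

In case (ii) the linear system $[m]^*|n.0_E|$ is stable under translation by
$E[n]$. It gives an $n$-dimensional subrepresentation of $H^0(C^0,\OO(r))$,
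whose dual we may take as $V_r^0$. The resulting map $E \to \PP(V_r^0)$ is
$[m]$ followed by the embedding via $|n.0_E|$. Each $T \in E[n]$ acts on the
image as translation by $mT$. So the image is $C^0_\la$, and $\nu = 0$.
\end{proof}

\begin{Remarks}
(i) Let $\la^E$ be the slope function of $E$ itself. For any $m$ coprime to
$n$, taking $\la_T = \la^E_{mT}$ gives equations for a curve representing
$m\xi$. For $n=5$ and $m=2$ this problem is solved in
\cite[Theorem 6.4]{quintic}. \\
(ii) Let $n$ be odd and $P \in E(K)$. If $C$ is $E$ embedded via
$|(n-1).0_E + P|$ then $C_\la$ represents the visible element of $H^1(K,F)$
explained by $P$. No condition on the Weil pairing is needed.
\end{Remarks}

\section{Explicit constructions}
\label{sec:explicit}

Let $E$ be the elliptic curve $Y^2 = X^3 + AX + B$, with $n$th division
polynomial $f_n$. The functions on $E[n] \setminus \{0\}$ are the polynomials
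in $X$ and $Y$, taken modulo $f_n$ and the equation for $E$. We extend them by
zero to $E[n]$. The odd functions have basis $Y X^j$ for $0 \le j < 2N$.
Another basis is $\partial^j X$ for $j = 1, 3, \ldots, 4N-1$, where $\partial$
is the derivation with
\[ \partial X = -2Y, \qquad \partial Y = -(3X^2 + A). \]
We now write $\FF$ for the transform defined by $e_n$. The transform defined by
$e_n^r$ is $\FF_r f = (\FF f) \circ [r]$, and the space $L$ for $X_E^{(r)}(n)$
is spanned by the $f + \FF_r f$ with $f$ odd. The next lemma computes $\FF$
without evaluating any Weil pairings. In it $\sigma(z)$ and $\wp(z)$ are the
usual formal series, with coefficients in $\Q[A,B]$.

\begin{Lemma}
\label{lem:F}
The slope function of $E$ is $\la^E = -\partial^2 f_n/(2n^2 \partial f_n)$. If
\[ \varphi(z) = \frac{1}{\sigma(z)} \exp\Big( -\la^E z
   - \sum_{j \ge 2} \frac{(-z)^j}{j!} \partial^{j-2} X \Big) \]
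then on $E[n] \setminus \{0\}$ we have
\[ \sum_{j \ge 0} \frac{(-z)^j}{j!} \FF(\partial^j X)
   = -\frac{\wp(z)}{n} - \frac{d}{dz} \varphi(nz). \]
\end{Lemma}

\begin{proof}
We may work over $\C$, where $\partial = d/dz$ and
$f_n = \pm \sigma(nz)/\sigma(z)^{n^2}$. Thus
$\partial f_n/f_n = n \zeta(nz) - n^2 \zeta(z)$. At a non-zero $n$-torsion
point $T$, the constant terms of the two sides are
$\partial^2 f_n/(2 \partial f_n)$ and $-n^2 \zeta^*(T)$. This gives $\la^E$.
The Taylor expansion of $\log \sigma(T-z)$ shows that the value of $\varphi$ at
$T$ is the function~\eqref{phi}. The last formula is the derivative
of~\eqref{partial}.
\end{proof}

\begin{Theorem}
\label{thm:poly}
For each $n \ge 3$ and $r \in (\Z/n\Z)^\times$ there are quadrics, and forms
$a$ and $b$ of degrees $4$ and $6$, in variables $t_1, \ldots, t_N$ and with
coefficients in $\Q[A,B]$, having the following property. For every elliptic
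curve $E : Y^2 = X^3 + AX + B$ in characteristic $0$, the quadrics define
$X_E^{(r)}(n) \subset \PP^{N-1}$, and the family parametrised by
$Y_E^{(r)}(n)$ is $y^2 = x^3 + ax + b$.
\end{Theorem}

\begin{proof}
Let $\mathcal S = \Q[A,B]$ and $\mathcal S' = \mathcal S[1/\Delta_E]$, where
$\Delta_E = 4A^3+27B^2$. We give $X,Y,A,B$ degrees $2,3,4,6$. With respect to
the basis $YX^j$, the involution $\FF_r$ is a homogeneous matrix over
$\mathcal S'$. After clearing denominators, the kernel of $\FF_r - 1$ on
$\mathcal S^{2N}$ is the kernel of a map of graded free modules. It is free by
Hilbert's syzygy theorem, say with basis $\ell_1, \ldots, \ell_N$. Over
$\mathcal S'$ it is the image of a projector, and so this basis specialises to
a basis of $L$ for every $E$.

We substitute $\la = \sum t_i \ell_i$ in Theorem~\ref{thm:main}(iii). The sums
there are traces from finite \'etale $\mathcal S'$-algebras, so $a$ and $b$
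have coefficients in $\mathcal S'$. The equations~\eqref{quad} become a single
equation with coefficients in the finite \'etale $\mathcal S'$-algebra of
functions on triples. Multiplying by a set of module generators and taking
traces gives the quadrics. All denominators are powers of $\Delta_E$, and are
removed by multiplying the $\ell_i$ by a power of $\Delta_E$.
\end{proof}

\begin{Example}
The coefficient of $z$ in Lemma~\ref{lem:F} gives, for every $n$,
\[ \FF Y = \tfrac{n^2}{6} \big( (\la^E)^3 - 3 X \la^E + 2Y \big). \]
Take $n=3$ and $r=1$. Then $\la^E = (3X^2+A)/(6Y)$ and $(\la^E)^2 = X/3$, so
that $Y + \FF Y = 4(Y - X\la^E)$. We put
$\la = t_1 \la^E + t_2 (Y - X \la^E)$. Equation~\eqref{quad} with $P=Q=R$ gives
\[ x = 3 \la^2 = t_1^2 X + t_1 t_2 (X^2 + A) + t_2^2 (X^3 + 2AX + 3B). \]
Summing $-x^2/4$ over the four roots of $f_3 = 3X^4 + 6AX^2 + 12BX - A^2$ we
obtain
\[ a = A t_1^4 + 6B t_1^3 t_2 - 2A^2 t_1^2 t_2^2 - 2AB t_1 t_2^3
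   - (A^3/3 + 3B^2) t_2^4. \]
For $A = -27 c_4$ and $B = -54 c_6$ this is $-27 {\mathbf c}_4(t_1,3t_2)$,
where ${\mathbf c}_4$ is the quartic in the known formula
\cite[Theorem 1.1]{congr}.
\end{Example}

Finally we show that for prime $n \ge 5$ the representation $V_r$ gives a model
in fewer variables, like those known for $n=5,7,11$. We use the following
result of Klein and V\'elu \cite{Velu}, in the form given in
\cite[Section 2.1]{congr}. Embed an elliptic curve $F$ with level $n$ structure
via $|n.0_F|$. Choose co-ordinates $v_i$, for $i \in \Z/n\Z$, so that $F[n]$
acts by the Schr\"odinger representation and $[-1]$ acts by
$v_i \mapsto v_{-i}$. Then the image of $0_F$ identifies $X(n)$ with the
variety defined by $v_{-i} = -v_i$ and the $4 \times 4$ Pfaffians of the matrix
$(v_{i+j} v_{i-j})$.

We take $C = C^0$ in Lemma~\ref{lem:Vr}. Since $n$ is odd, the points of $E[n]$
have Galois equivariant lifts to $\Theta$ that multiply according to the
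cocycle $e_n^{1/2}$, see \cite[Lemma 3.11]{CFOSS}. Let $h_T \in \GL(V_r)$ be
their images, and put $\iota = \frac1n \sum_T h_T$ and $V^- = \ker(\iota + 1)$.

\begin{Proposition}
Let $n \ge 5$ be prime. Then $X_E^{(r)}(n)$ is isomorphic over $K$ to the
subvariety of $\PP(V^-) = \PP^{(n-3)/2}$ defined by the quartics
\[ 2 \sum_{T \in E[n]} \ell(h_T v)^4 = n \, \ell(v)^4, \]
where $\ell$ runs over the linear forms on $V_r$ with $\ell \circ \iota = -\ell$.
\end{Proposition}

\begin{proof}
Over $\Kbar$ we may choose co-ordinates and a primitive $n$th root of unity
$\zeta_n$ so that $(h_T v)_i = \zeta_n^{t(i+s/2)} v_{i+s}$ for $T = (s,t)$.
Summing over $t$ shows that $(\iota v)_i = v_{-i}$, and that
\[ \frac1n \sum_T \prod_{k=1}^4 (h_T v)_{i_k}
 = \prod_{k=1}^4 v_{i_k - (i_1+i_2+i_3+i_4)/2} =: \beta(i_1,i_2,i_3,i_4). \]
For $v \in V^-$ the product $\beta$ is unaltered when we change the signs of
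two of its arguments. Polarising in $\ell$, and using the linear forms
$v_i - v_{-i}$, our equations become
\[ v_{i_1} v_{i_2} v_{i_3} v_{i_4}
   = \beta(i_1,i_2,i_3,i_4) - \beta(-i_1,i_2,i_3,i_4). \]
With $(i_1,i_2,i_3,i_4) = (i+j,i-j,k+l,k-l)$ this is the vanishing of the
Pfaffian indexed by $i,j,k,l$. So by the result just quoted our variety is
isomorphic to $X_E^{(r)}(n)$ over $\Kbar$. The isomorphism sends
$\la \in Y_E^{(r)}(n)$ to the unique hyperosculating point of $C_\la$ fixed by
$\iota$. This description is Galois equivariant, and so the isomorphism is
defined over $K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGP}
L.A. Borisov, P.E. Gunnells and S. Popescu,
Elliptic functions and equations of modular curves,
{\em Math. Ann.} 321 (2001), 553--568.

\bibitem{Chen}
Z. Chen,
Families of elliptic curves with the same mod 8 representations,
{\em Math. Proc. Cambridge Philos. Soc.} 165 (2018), 137--162.

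\bibitem{CFOSS}
J.E. Cremona, T.A. Fisher, C. O'Neil, D. Simon and M. Stoll,
Explicit $n$-descent on elliptic curves, I. Algebra,
{\em J. reine angew. Math.} 615 (2008), 121--155.

\bibitem{hess}
T.A. Fisher,
The Hessian of a genus one curve,
{\em Proc. Lond. Math. Soc.} 104 (2012), 613--648.

\bibitem{quintic}
T.A. Fisher,
Invariant theory for the elliptic normal quintic, I. Twists of $X(5)$,
{\em Math. Ann.} 356 (2013), 589--616.

\bibitem{congr}
T.A. Fisher,
On families of $n$-congruent elliptic curves, arXiv:1105.1706.

\bibitem{jac}
T.A. Fisher,
A formula for the Jacobian of a genus one curve of arbitrary degree,
{\em Algebra Number Theory} 12 (2018), 2123--2150.

\bibitem{F13}
T.A. Fisher,
On families of 13-congruent elliptic curves, arXiv:1912.10777.

\bibitem{F17}
T.A. Fisher,
On pairs of 17-congruent elliptic curves, arXiv:2106.02033.

\bibitem{Fr}
S. Frengley,
On 12-congruences of elliptic curves, arXiv:2208.05842.

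\bibitem{HK}
E. Halberstadt and A. Kraus,
Sur la courbe modulaire $X_E(7)$,
{\em Experiment. Math.} 12 (2003), 27--40.

\bibitem{KM}
K. Khuri-Makdisi,
Moduli interpretation of Eisenstein series,
{\em Int. J. Number Theory} 8 (2012), 715--748.

\bibitem{LP}
Y. Lekili and A. Polishchuk,
A modular compactification of ${\mathcal M}_{1,n}$ from $A_\infty$-structures,
{\em J. reine angew. Math.} 755 (2019), 151--189.

\bibitem{Pasol}
V. Pa\c{s}ol,
An Eisenstein--Kronecker modular symbol and Beilinson--Kato distributions,
arXiv:math/0611704.

\bibitem{Pol}
A. Polishchuk,
Feigin-Odesskii brackets, syzygies, and Cremona transformations,
arXiv:2204.09152.

\bibitem{PSS}
B. Poonen, E.F. Schaefer and M. Stoll,
Twists of $X(7)$ and primitive solutions to $x^2+y^3=z^7$,
{\em Duke Math. J.} 137 (2007), 103--158.

\bibitem{RS}
K. Rubin and A. Silverberg,
Families of elliptic curves with constant mod $p$ representations,
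in {\em Elliptic curves, modular forms, and Fermat's last theorem},
International Press, 1995, 148--161.

\bibitem{Sil}
J.H. Silverman,
{\em The arithmetic of elliptic curves},
Graduate Texts in Mathematics 106, Springer, 1986.

\bibitem{Velu}
J. V\'elu,
Courbes elliptiques munies d'un sous-groupe $\Z/n\Z \times \mu_n$,
{\em Bull. Soc. Math. France M\'em.} 57 (1978).

\end{thebibliography}

\end{document}
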